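\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\T{\mathbb T}\def\F{\mathbb F}
\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cS{\mathcal S}

\begin{document}
\title[A stable form of Fuglede's conjecture]{Tiling with projections and a stable form of Fuglede's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study tilings in which the indicator function of the tiling complement is replaced by a function whose values are orthogonal projections. We prove that a subset $\Omega$ of a finite abelian group admits such a tiling if and only if the product of $\Omega$ with some probability measure on the circle is spectral. In this form, both directions of Fuglede's conjecture hold in every finite abelian group. For bounded domains in $\R^d$, the same tiling condition is equivalent to the existence of commuting self-adjoint extensions of the partial derivatives on vector-valued functions. We also show that subsets of elementary $p$-groups encode arbitrary Boolean constraint systems, together with their operator solutions. As a consequence, it is undecidable whether a subset of $\Z_5^n$ is a factor of a spectral measure.
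\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite abelian group with dual group $\widehat G$, and let $\Omega\subset G$ be nonempty. We call $\Omega$ a {\bf tile} if there is a set $T\subset G$, a {\bf tiling complement}, such that
\begin{equation}\label{eq:tile}
\sum_{\omega\in\Omega}1_T(x-\omega)=1\qquad(x\in G).
\end{equation}
A finite measure $\mu$ on a locally compact abelian group is {\bf spectral} if $L^2(\mu)$ has an orthogonal basis of characters. The set $\Omega$ is spectral if its counting measure $m_\Omega$ is.

In 1974, Fuglede \cite{F} conjectured that a subset of $\R^d$ is spectral exactly when it tiles by translations. His starting point was a question of Segal: on which domains do the partial derivatives have commuting self-adjoint extensions? The conjecture is true for convex bodies \cite{LM}. In general it fails in both directions \cite{T,KM}, already in the plane \cite{Z}, and these counterexamples come from finite groups.

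The positive results in finite groups depend on the arithmetic of the group; see \cite{Pra,SW} for recent work on cyclic groups. Fan and Zhang \cite{FZ} say that $G$ has the {\bf PT property} if every non-periodic tile has a periodic complement. They prove that tiles are spectral when $G$ and its subgroups have this property, and they ask whether all elementary $p$-groups have it.

One implication survives in every group. Lev and Matolcsi \cite{LM} proved that a spectral set is a {\bf weak tile}: equation \eqref{eq:tile} has a solution with $1_T$ replaced by a nonnegative function equal to $1$ at the origin. However, a weak tile need be neither a tile nor spectral \cite{KLMS}. This leaves the following problem.

\begin{question*}
Is there an exact equivalence between a tiling property and a spectral property, valid in every finite abelian group?
\end{question*}

We show that there is. A {\bf projection tiling} by $\Omega$ is a family $(P_x)_{x\in G}$ of orthogonal projections on a nonzero complex Hilbert space $\cH$ such that
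\begin{equation}\label{eq:ptile}
\sum_{\omega\in\Omega}P_{x-\omega}=I\qquad(x\in G).
\end{equation}
A {\bf vector spectrum} of $\Omega$ is a family $(Q_\chi)_{\chi\in\widehat G}$ of orthogonal projections on a nonzero Hilbert space $\cK$ such that $\ell^2(\Omega;\cK)$ is the orthogonal direct sum of the subspaces $\chi|_\Omega\otimes Q_\chi\cK$. For $\cH=\C$ and $\cK=\C$ these are ordinary tilings and spectra. Write $\T=\R/\Z$.

\begin{theorem}\label{thm-main}
Let $\Omega$ be a nonempty subset of a finite abelian group $G$. The following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $\Omega$ admits a projection tiling.
\item $\Omega$ admits a vector spectrum.
\item There is a probability measure $\mu$ on $\T$ such that $m_\Omega\times\mu$ is spectral on $G\times\T$.
\item There is a probability measure $\mu$ on some locally compact abelian group such that $m_\Omega\times\mu$ is spectral.
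\end{enumerate}
\end{theorem}

Conditions (c) and (d) involve only ordinary spectrality. We call a set satisfying them {\bf stably spectral}. Thus a set is stably spectral if and only if it tiles with projections. The two properties in Fuglede's conjecture are special cases of this one: tiles correspond to commuting projections, and spectral sets to a single orbit of rank-one projections (Proposition~\ref{prop-classical}).

Theorem~\ref{thm-main} also bears on the question whether the factors of a spectral product are spectral, studied in \cite{GL,KLM}. When the second factor may be a measure, it identifies exactly which subsets of finite groups occur as the first.

The equivalence extends to Segal's question. Let $\Omega\subset\R^d$ be bounded and open. A projection tiling by $\Omega$ is a measure $P$ on the bounded Borel sets of $\R^d$, with values in the positive operators on a nonzero separable Hilbert space, such that for almost every $x$ the restriction of $P$ to $x-\Omega$ is projection-valued and $P(x-\Omega)=I$. An ordinary tiling gives the example $P=\sum_{t\in T}\delta_t$.

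\begin{theorem}\label{thm-segal}
Let $\Omega\subset\R^d$ be bounded, open and connected. The following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $\Omega$ admits a projection tiling.
\item For some nonzero separable Hilbert space $\cK$, the operators $(2\pi i)^{-1}\partial_j$, $1\le j\le d$, on $C_c^\infty(\Omega)\otimes\cK$ have strongly commuting self-adjoint extensions on $L^2(\Omega;\cK)$.
\end{enumerate}
\end{theorem}

For $\cK=\C$, condition (b) is equivalent to spectrality \cite{F,Ped}. That scalar condition neither implies tiling nor follows from it, even for connected sets \cite{GK}.

It is natural to hope for a simpler criterion than \eqref{eq:ptile}, at least in elementary $p$-groups. Our next result rules this out. A {\bf constraint system} $\cS$ consists of Boolean variables indexed by $\{1,\dots,k\}$, sets $C_1,\dots,C_r$ whose union is $\{1,\dots,k\}$, and sets $\mathcal A_j\subset\{0,1\}^{C_j}$ of allowed assignments. An {\bf operator solution} is a family of orthogonal projections $Y_1,\dots,Y_k$ on a nonzero Hilbert space such that, for each $j$, the $Y_i$ with $i\in C_j$ commute and have joint spectrum in $\mathcal A_j$.

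\begin{theorem}\label{thm-univ}
Let $p\ge5$ be a prime with $p\equiv2\pmod3$. There is an algorithm that assigns to each constraint system $\cS$ an integer $n$ and a set $\Omega_\cS\subset\Z_p^n$ with the following properties.
\begin{enumerate}[{\rm(1)}]
\item An operator solution of $\cS$ on $\cH$ yields a projection tiling by $\Omega_\cS$ on $\cH$.
\item A projection tiling by $\Omega_\cS$ on $\cH$ yields an operator solution of $\cS$ on a nonzero closed subspace of $\cH$.
\item No subgroup is a tiling complement of $\Omega_\cS$.
\end{enumerate}
In particular, $\Omega_\cS$ is a tile if and only if $\cS$ is satisfiable.
\end{theorem}

Combining Theorems~\ref{thm-main} and \ref{thm-univ} with results of Slofstra \cite{Slo}, we obtain the following.

\begin{corollary}\label{cor-main}
Let $p\ge5$ be a prime with $p\equiv2\pmod3$.
\begin{enumerate}[{\rm(1)}]
\item No algorithm decides, given $n$ and $\Omega\subset\Z_p^n$, whether $\Omega$ is stably spectral.
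\item For some $n$ there is a stably spectral $\Omega\subset\Z_p^n$ such that $\Omega\times B$ is not spectral for any nonempty finite subset $B$ of any locally compact abelian group.
\item For some $n$ there is a weak tile in $\Z_p^n$ that is not stably spectral.
\item For all large $n$, the group $\Z_p^n$ does not have the PT property.
\end{enumerate}
\end{corollary}

Part (3) shows that the necessary condition for spectrality in Theorem~\ref{thm-main} is strictly stronger than weak tiling. Part (4) answers \cite[Question 10.1]{FZ} negatively for these primes. It is a by-product, and the value of $n$ it gives is very large.

Several ideas used here come from elsewhere. The equivalence of (a) and (b) in Theorem~\ref{thm-main} is a short argument, close in spirit to Mackey's imprimitivity theorem and to the groups of local translations of \cite{F,Ped,CDJ}. Replacing Boolean unknowns by projections is standard in the theory of nonlocal games \cite{CM,MR}. The elementary fact that $\Omega\times T$ is spectral for every tiling pair $(\Omega,T)$ is known; to our knowledge it was first applied to the product question by Somlai. The measure in (c) is a variant of a Riesz product. Layered sets go back to \cite{KM} and appear in \cite{FZ,Z}, and the encoding of constraints on a function by tiling equations for its graph is due to Greenfeld and Tao \cite{GT}. The main new steps are Proposition~\ref{prop-flat}, which turns arbitrary projections into spans of exponentials, and an encoding that remains faithful when the projections do not commute.

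The paper is arranged as follows. Section~\ref{sec-pre} collects notation. Section~\ref{sec-dual} relates projection tilings to vector spectra and proves Theorem~\ref{thm-segal}. Section~\ref{sec-flat} proves Theorem~\ref{thm-main}. Section~\ref{sec-elem} proves Theorem~\ref{thm-univ} and Corollary~\ref{cor-main}, and Section~\ref{sec-con} lists some questions.

\section{Preliminaries}\label{sec-pre}

All projections are orthogonal. We often use the fact that finitely many projections with sum $I$ are mutually orthogonal.

\subsection{Projection tilings and vector spectra}
By this fact, every projection tiling satisfies
\begin{equation}\label{eq:orth}
P_xP_y=0\qquad\text{if }x-y\in(\Omega-\Omega)\setminus\{0\}.
\end{equation}
After a translation we may assume $P_0\ne0$. If $v$ is a unit vector in the range of $P_0$, then $x\mapsto\|P_xv\|^2$ is a weak tiling.

The projection of $\ell^2(\Omega;\cK)$ onto $\chi|_\Omega\otimes Q_\chi\cK$ has matrix entries $|\Omega|^{-1}\chi(\omega-\omega')Q_\chi$. Hence a family of projections $(Q_\chi)$ is a vector spectrum if and only if
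\begin{equation}\label{eq:vspec}
\sum_{\chi\in\widehat G}\chi(t)Q_\chi=|\Omega|\,\delta_{t,0}\,I\qquad(t\in\Omega-\Omega).
\end{equation}
This relation survives tensoring with an identity operator and restriction to a nonzero closed invariant subspace.

\subsection{Observables}
Let $S$ be a finite set. An $S$-valued {\bf observable} $A$ is a family of projections $[A=s]$, $s\in S$, with sum $I$. Two observables commute if their projections do. Functions of commuting observables are defined on joint eigenspaces. An $\F_p$-valued observable $A$ is determined by the unitary $\zeta^A$, where $\zeta=e^{2\pi i/p}$.

\begin{lemma}\label{lem-sidon}
Let $p$ be odd, and let $A,A'$ be observables with values in $\F_p^R$, where $R$ is finite. Suppose that $[A=g][A'=g']=0$ unless $g'-g$ is a standard basis vector. Then $A$ and $A'$ commute.
\end{lemma}

\begin{proof}
Let $g_1\ne g_2$. Then
\[
0=[A=g_1][A=g_2]=\sum_{g'}[A=g_1][A'=g'][A=g_2].
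\]
Since $p$ is odd, $g_1-g_2$ is a difference of two basis vectors in at most one way. So at most one term of the sum can be nonzero, and therefore every term vanishes. Thus each $[A'=g']$ is block diagonal with respect to $A$.
\end{proof}

\section{Projection tilings and vector spectra}\label{sec-dual}

\subsection{Finite abelian groups}

\begin{proposition}\label{prop-dual}
A set $\Omega\subset G$ admits a projection tiling if and only if it admits a vector spectrum. The same equivalence holds with both Hilbert spaces finite-dimensional.
\end{proposition}

\begin{proof}
Let $(P_x)$ be a projection tiling on $\cH$. Put $\cK=\bigoplus_{t\in G}P_t\cH$ and define
\[
W:\ell^2(G;\cH)\to\ell^2(\Omega;\cK),\qquad (WF)(\omega)=\big(P_tF(\omega+t)\big)_{t\in G}.
\]
The coordinates with $\omega+t=x$ are the components of $F(x)$ in the decomposition $\cH=\bigoplus_{\omega}P_{x-\omega}\cH$. Hence $W$ is unitary. For $v\in\cH$ we have
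\[
W(\chi\otimes v)=\chi|_\Omega\otimes J_\chi v,\qquad J_\chi v=\big(\chi(t)P_tv\big)_{t\in G}.
\]
The space $\ell^2(G;\cH)$ is the orthogonal sum of the closed subspaces $\chi\otimes\cH$. So the projections onto the spaces $J_\chi\cH$ form a vector spectrum.

Conversely, let $(Q_\chi)$ be a vector spectrum on $\cK$, and put $\cH=\ell^2(\Omega;\cK)$. Let $U_t$ act on $\chi|_\Omega\otimes Q_\chi\cK$ by the scalar $\chi(t)$. For $x\in G$ define $E_x:\cH\to\cK$ by
\[
E_x\Big(\sum_\chi\chi|_\Omega\otimes v_\chi\Big)=\sum_\chi\chi(x)v_\chi\qquad(v_\chi\in Q_\chi\cK).
\]
Then $E_{x+t}=E_xU_t$. For $\omega\in\Omega$, the map $E_\omega$ is evaluation at $\omega$, so the operators $E_\omega^*E_\omega$ are projections with sum $I$. Conjugating by $U_t$, we see that every $E_x^*E_x$ is a projection and that $\sum_\omega E_{\omega+t}^*E_{\omega+t}=I$. Thus $P_x=E_{-x}^*E_{-x}$ is a projection tiling.

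Both constructions preserve finite dimensionality.
\end{proof}

\begin{proposition}\label{prop-classical}
Let $\Omega\subset G$ be nonempty.
\begin{enumerate}[{\rm(1)}]
\item $\Omega$ is a tile if and only if it has a projection tiling by commuting projections.
\item $\Omega$ is spectral if and only if it has a projection tiling of the form $P_x=U_xP_0U_x^*$, where $U$ is a unitary representation of $G$ and $P_0$ has rank one.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), restrict to a common eigenvector. For (2), the second construction above with $\cK=\C$ gives a tiling of the stated form. Conversely, let the unit vector $v$ span the range of $P_0$. The vectors $U_{-\omega}v$, $\omega\in\Omega$, form an orthonormal basis. Choose an orthonormal basis $(u_i)$ of eigenvectors of $U$, with characters $\chi_i$. The matrix
\[
\langle U_{-\omega}v,u_i\rangle=\overline{\chi_i(\omega)}\,\langle v,u_i\rangle
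\]
is unitary. Hence the $\chi_i$ form an orthogonal basis of $\ell^2(\Omega)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-segal}}
Suppose (a) holds, with $P$ acting on $\cH$. Partition $\R^d$ into congruent cubes $B_i$, so small that each lies in $x-\Omega$ for an open set of $x$. Then $P$ is projection-valued on each $B_i$. On $\cK=\bigoplus_iP(B_i)\cH$ we have the spectral measure $B\mapsto\bigoplus_iP(B\cap B_i)$. Diagonalize it, writing $\cK=\int^\oplus_{\R^d}\cK_t\,dm(t)$.

To $v\in\cH$ associate the section $v(t)$ whose restriction to $B_i$ represents $P(B_i)v$. For almost every $x$, the tiling condition says that $v\mapsto v(\cdot)|_{x-\Omega}$ is unitary from $\cH$ onto $\int^\oplus_{x-\Omega}\cK_t\,dm(t)$. By Fubini's theorem and the substitution $x=\omega+t$, the formula
\[
(WF)(\omega)(t)=F(\omega+t)(t)
\]
therefore defines a unitary $W:L^2(\R^d;\cH)\to L^2(\Omega;\cK)$.

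Transport the translations $F\mapsto F(\cdot+s)$ by $W$. This gives a strongly continuous unitary group $U_s$ with
\[
(U_sf)(\omega)=f(\omega+s)\qquad\text{for a.e. }\omega\in\Omega\cap(\Omega-s).
\]
If $f\in C_c^\infty(\Omega)\otimes\cK$ and $s$ is small, the translate $f(\cdot+s)$ is supported in this set. Since $U_s$ preserves the norm, $U_sf=f(\cdot+s)$ on all of $\Omega$. The generators of $U$ are therefore the required extensions.

Suppose (b) holds, with extensions $H_j$, and put $U_s=\exp(2\pi i\sum_js_jH_j)$. We claim that
\begin{equation}\label{eq:local}
U_sf=f(\cdot+s)\qquad\text{if $f$ vanishes outside }\Omega\cap(\Omega+s).
\end{equation}
Take $x\in\Omega\cap(\Omega+s)$. By connectedness there is a polygonal path $\tau\mapsto s(\tau)$ from $0$ to $s$ with $x-s(\tau)\in\Omega$. If $f\in C_c^\infty(\Omega)\otimes\cK$ is supported close enough to $x$, then every $f(\cdot+s(\tau))$ belongs to $C_c^\infty(\Omega)\otimes\cK$. The function $\tau\mapsto U_{-s(\tau)}f(\cdot+s(\tau))$ then has derivative zero, which gives \eqref{eq:local} for this $f$. The general case follows by a partition of unity and density.

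Let $M_B$ denote multiplication by $1_B$. For Borel $B\subset\Omega+s$, put $P^+(B)=U_s^*M_{B-s}U_s$. By \eqref{eq:local} this does not depend on the choice of $s$. These measures therefore glue to a measure $P^+$ on bounded Borel sets, which is projection-valued with total mass $I$ on every translate of $\Omega$. Now take $P(B)=P^+(-B)$. \qed

\section{From vector spectra to spectral measures}\label{sec-flat}

A vector spectrum gives an orthogonal basis of functions $\chi\otimes v$. To get a basis of characters, we must arrange that all the vectors $v$ are exponentials in a single space $L^2(\mu)$. We show that this is possible for any family of projections. Write $e_n(x)=e^{2\pi inx}$.

\begin{proposition}\label{prop-flat}
Let $Q_1,\dots,Q_r$ be projections of infinite rank on a Hilbert space $\cK$. There are a probability measure $\mu$ on $\T$, sets $\Lambda_1,\dots,\Lambda_r\subset\Z$ and an isometry $V:L^2(\mu)\to\cK$ such that, for every $i$, the range $\cK_0$ of $V$ is invariant under $Q_i$ and $\{Ve_n:n\in\Lambda_i\}$ is an orthonormal basis of $Q_i\cK_0$.
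\end{proposition}

\subsection{The inductive step}
A {\bf stage} consists of the following data:
\begin{itemize}
\item a strictly positive trigonometric polynomial $\rho$ with integral $1$;
\item an integer $N\ge0$ and an isometry $V$ from $E_N=\operatorname{span}\{e_n:|n|\le N\}$, with the norm of $L^2(\rho\,dx)$, into $\cK$;
\item sets $\Lambda_i\subset[-N,N]\cap\Z$ such that the vectors $Ve_n$, $n\in\Lambda_i$, are orthonormal and lie in $Q_i\cK$.
\end{itemize}
A stage $(\rho',N',V',\Lambda_i')$ {\bf extends} this one if $N'>N$, $\widehat{\rho'}(n)=\widehat\rho(n)$ for $|n|\le2N$, $V'|_{E_N}=V$ and $\Lambda_i'\supset\Lambda_i$.

\begin{lemma}\label{lem-step}
Given a stage, an index $i$ and a vector $u\in Q_i\cK$, there is an extension in which the squared distance from $u$ to $\operatorname{span}\{Ve_n:n\in\Lambda_i\}$ is multiplied by at most $15/16$.
\end{lemma}

\begin{proof}
If the distance is zero, increase $N$ and extend $V$ isometrically. Otherwise let $y\in Q_i\cK$ be the unit vector in the direction of the component of $u$ orthogonal to that span. Put $h=V^*y\in E_N$, so that $\|h\|_\rho\le1$. Choose $M\ge2$ so large that
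\[
a=\frac{h}{2\sqrt M}\qquad\text{satisfies}\qquad\sup|a|<\frac12 .
\]

\emph{New vectors.} The matrix $(\delta_{jk}-\frac1{16M})_{j,k\le M}$ is positive definite. Since $Q_i$ has infinite rank, it is the Gram matrix of some vectors $\phi_1,\dots,\phi_M\in Q_i\cK$ orthogonal to $y$ and to $VE_N$. The vectors
\[
v_j=\frac{y}{4\sqrt M}+\phi_j
\]
are orthonormal, lie in $Q_i\cK$, and are orthogonal to $Ve_n$ for $n\in\Lambda_i$. Moreover,
\begin{equation}\label{eq:gram}
\langle v_j,Vf\rangle=\tfrac12\langle a,f\rangle_\rho\quad(f\in E_N),\qquad\sum_j|\langle y,v_j\rangle|^2=\frac1{16}.
\end{equation}

\emph{A density with the same inner products.} Let $z=(z_1,\dots,z_M)$ range over $M$-tuples of unit complex numbers, with Haar probability measure $dz$. Put $\eta=e^{2\pi i/M}$ and
\[
\sigma_0(z)=\frac1{M!}\sum_{\pi\in S_M}\prod_{j=1}^M\big(1+\operatorname{Re}(\eta^{-\pi(j)}z_j)\big).
\]
This is a probability density. Under it, $z_j$ has mean $0$, and $z_j\bar z_k$ has mean $-\frac1{4(M-1)}$ for $j\ne k$. Since $\|a\|_\rho^2\le\frac1{4M}$, the number $\theta=4(M-1)\|a\|_\rho^2$ lies in $[0,1)$. Under the density $\sigma=1-\theta+\theta\sigma_0$ the two means are $0$ and $-\|a\|_\rho^2$. Define
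\[
\kappa(x,z)=\frac12\prod_{j=1}^M\Big(1+2\operatorname{Re}\big(\overline{a(x)}\,z_j\big)\Big)+\frac12\,\sigma(z).
\]
This is a strictly positive trigonometric polynomial, of degree at most one in each $z_j$. For $j\ne k$,
\begin{equation}\label{eq:moments}
\int\kappa\,dz=1,\qquad\int z_j\kappa\,dz=\frac{a(x)}2,\qquad\int z_j\bar z_k\kappa\,dz=\frac{|a(x)|^2-\|a\|_\rho^2}2 .
\end{equation}
The last expression has mean zero with respect to $\rho\,dx$.

\emph{New frequencies.} Put $\lambda_j=L^j$ and
\[
\rho'(x)=\rho(x)\,\kappa\big(x,e_{\lambda_1}(x),\dots,e_{\lambda_M}(x)\big).
\]
For a fixed trigonometric polynomial $\Phi(x,z)$ and all large integers $L$, the substitution $z_j=e_{\lambda_j}(x)$ does not change the integral of $\Phi$. Choose $L>N$ large enough for the finitely many integrals at hand. Then \eqref{eq:moments} shows that the inner product on $E_N$ is unchanged, that the $e_{\lambda_j}$ are orthonormal in $L^2(\rho'\,dx)$, and that
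\[
\langle e_{\lambda_j},f\rangle_{\rho'}=\tfrac12\langle a,f\rangle_\rho\qquad(f\in E_N).
\]
By \eqref{eq:gram}, setting $V'e_{\lambda_j}=v_j$ extends $V$ isometrically. Extend it further to an isometry on $E_{\lambda_M}$, and add $\lambda_1,\dots,\lambda_M$ to $\Lambda_i$. The second identity in \eqref{eq:gram} gives the factor $15/16$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-flat}]
Start with $\rho=1$, $N=0$, empty sets $\Lambda_i$, and any unit vector $Ve_0$. Apply Lemma~\ref{lem-step} repeatedly, so that for every $i$ and $n$ the vector $u=Q_iVe_n$ is treated infinitely often once it has been defined.

Each Fourier coefficient of the densities is eventually constant, so the densities converge weakly to a probability measure $\mu$. The maps $V$ combine to an isometry on trigonometric polynomials, and hence on $L^2(\mu)$. Let $\Lambda_i$ be the union of the corresponding sets over all stages. Every $Q_iVe_n$ lies in the closed span of $\{Ve_m:m\in\Lambda_i\}$, and this span is contained in $\cK_0\cap Q_i\cK$. Both assertions follow.
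\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Conditions (a) and (b) are equivalent by Proposition~\ref{prop-dual}, and (c) implies (d).

Assume (d), and let $\Lambda$ be a spectrum of $m_\Omega\times\mu$. Take $\cK=L^2(\mu)$, and let $Q_\chi$ be the projection onto the closed span of the characters $\psi$ with $(\chi,\psi)\in\Lambda$. This is a vector spectrum, so (b) holds.

Assume (b). After tensoring with $\ell^2$, every nonzero $Q_\chi$ has infinite rank. Apply Proposition~\ref{prop-flat} to these projections, and put $\Lambda_\chi=\emptyset$ when $Q_\chi=0$. By \eqref{eq:vspec}, the restrictions of the $Q_\chi$ to $\cK_0$ form a vector spectrum. Hence
\[
\{\chi\otimes e_n:\chi\in\widehat G,\ n\in\Lambda_\chi\}
\]
is an orthogonal basis of $L^2(m_\Omega\times\mu)$. This is (c). \qed

\section{Tiles in elementary $p$-groups}\label{sec-elem}

Throughout this section, $p\ge5$ is a prime with $p\equiv2\pmod3$. Thus cubing permutes $\F_p$.

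\subsection{From several subgroups to one set}

\begin{lemma}\label{lem-stack}
Let $W_1,\dots,W_m$ be subspaces of a finite $\F_p$-vector space $\Gamma$. One can construct a power $q$ of $p$ and a set $\Omega\subset\Gamma\times\F_q$ with the following properties.
\begin{enumerate}[{\rm(1)}]
\item A family on $\cH$ that is a projection tiling by every $W_j$ yields a projection tiling by $\Omega$ on $\cH$.
\item A projection tiling by $\Omega$ on $\cH$ yields such a family on a nonzero closed subspace.
\item A tiling complement of $\Omega$ containing $0$ lies in $\Gamma\times\{0\}$ and is a complement of every $W_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $q\ge\max(m,|\Gamma|)$, a linear surjection $\pi:\F_q\to\Gamma$ and a surjection $j:\F_q\to\{1,\dots,m\}$. Put
\[
\Omega=\{(w+\pi(t^2),t):t\in\F_q,\ w\in W_{j(t)}\}.
\]
For a family of projections supported on $\Gamma\times\{0\}$, equation \eqref{eq:ptile} at the points of $\Gamma\times\{t\}$ says exactly that the family is a projection tiling by $W_{j(t)}$. This proves (1).

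For $d\ne0$, the map $t\mapsto(t+d)^2-t^2$ is onto $\F_q$. Hence $\Omega-\Omega$ contains $\Gamma\times(\F_q\setminus\{0\})$. Given a projection tiling by $\Omega$, let $\cH_t$ be the span of the ranges of the $P_{(x,t)}$, $x\in\Gamma$. These spaces are mutually orthogonal by \eqref{eq:orth}. After a translation we may assume $\cH_0\ne0$. Restricted to the closure of $\cH_0$, the tiling is supported on $\Gamma\times\{0\}$. This proves (2), and the case $\cH=\C$ gives (3).
\end{proof}

\subsection{Tests on a function}
We take $\Gamma=X\times F$, where $X$ and $F$ are $\F_p$-vector spaces, and we always include $\{0\}\times F$ among the subspaces. A projection tiling by this subspace is a family of $F$-valued observables $f(x)$, $x\in X$, with $P_{(x,g)}=[f(x)=g]$. Observables at different points need not commute.

Let $v\in X\setminus\{0\}$, $\varphi\in F^*\setminus\{0\}$ and $c\in\F_p$. The family is a projection tiling by the subspace $\{(tv,g):t\in\F_p,\ \varphi(g)=ct\}$ if and only if
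\begin{equation}\label{eq:test}
\sum_{t\in\F_p}\big[\varphi(f(x+tv))=b+ct\big]=I\qquad(x\in X,\ b\in\F_p).
\end{equation}
We then say that $f$ {\bf passes the test} $(v,\varphi,c)$. For an ordinary function $f$, this means that $t\mapsto\varphi(f(x+tv))-ct$ is a permutation for every $x$. In general it implies
\begin{equation}\label{eq:neq}
[\varphi(f(x))=b]\,[\varphi(f(x+v))=b+c]=0.
\end{equation}
It follows that $f$ passes the tests $(v,\varphi,c)$ for all $c\ne0$ if and only if
\[
\varphi(f(x+v))=\varphi(f(x))\qquad(x\in X).
\]
In that case we say that $\varphi$ is {\bf invariant along} $v$. So invariance can be imposed by tests. It holds trivially when $\varphi=0$ or $v=0$.

\subsection{Forcing a quadratic coordinate}
Tests are translation invariant, whereas we want different constraints at different points. We therefore first force $f$ to record its position.

Let $\dim X\ge2$. Let $S_k$ be the space of forms of degree $k$ on $X$, and suppose that $F$ has the direct summand $F_0=(S_2\oplus S_3)^*$. Each $Q\in S_2\oplus S_3$ is then a functional on $F$, and we write $Q[x]$ for the observable $Q(f(x))$. For every nonzero linear form $\ell$ on $X$, impose the following.
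\begin{enumerate}
\item[(L1)] The functionals $\ell^2$ and $\ell^3$ are invariant along every vector of $\ker\ell$.
\item[(L2)] The test $(v,\ \ell^3+3c\ell^2,\ -3c^2)$ holds for all $c\in\F_p$ and all $v$ with $\ell(v)=1$.\end{enumerate}
The scalar choice $Q[x]=Q(x)$ satisfies both. Indeed, the function in (L2) is then $(\ell(x)+t+c)^3$ plus a constant.

\begin{lemma}\label{lem-label}
If $f$ satisfies {\rm(L1)} and {\rm(L2)}, then all the observables $Q[x]$ commute. On each of their nonzero joint eigenspaces there are $a\in\F_p\setminus\{0\}$ and $x_0\in X$ such that, for every linear form $\ell$,
\begin{equation}\label{eq: qu}
\ell^2[x]=a\,\ell(x)^2+2\ell(x_0)\ell(x)+\ell^2[0].
\end{equation}
\end{lemma}

\begin{proof}
Let $k,k'\in\{2,3\}$. By (L1), $\ell^k[x]$ depends on $x$ only through $\ell(x)$. If $\ell$ and $\ell'$ are independent, then $\ell^k[x]$ and $\ell'^{k'}[x']$ are functions of a single observable $f(x'')$, so they commute. Moreover,
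\begin{equation}\label{eq:polar}
k!\,\ell^k=\sum_{j=0}^k(-1)^{k-j}\binom kj(\ell'+j\ell)^k .
\end{equation}
Thus $\ell^k[x]$ is a function of observables commuting with $\ell^{k'}[x']$, and these two commute as well. Since $k$-th powers span $S_k$, all the $Q[x]$ commute.

Work on a joint eigenspace, where the $Q[x]$ are scalars. Write $\ell^k[x]=g(\ell(x))$. For each $j$ choose $v_j\in\ker(\ell'+j\ell)$ with $\ell(v_j)=1$, and apply the differences along $v_0,\dots,v_k$ to the identity given by \eqref{eq:polar}. The $(k+1)$-st difference of $g$ vanishes, so
\[
\ell^k[x]=\sum_{i=0}^k\alpha_{k,i}(\ell)\,\ell(x)^i .
\]
The homogeneous parts of $x\mapsto Q[x]$ are linear in $Q$. Hence, for fixed $x$, the quantity $\Phi(\ell,x)=\alpha_{k,i}(\ell)\ell(x)^i$ is a form of degree $k$ in $\ell$. If $k+i\le4<p$, then
\[
\Phi(\ell,x)\,\ell(x')^i=\Phi(\ell,x')\,\ell(x)^i
\]
is an identity of polynomials in $\ell$. Taking $x$ and $x'$ independent shows that $\alpha_{k,i}$ is a form of degree $k-i$. So $\alpha_{2,2}=a$ is constant, $\alpha_{2,1}(\ell)=2\ell(x_0)$ for some $x_0$, and $\alpha_{3,1}$ is a quadratic form.

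Suppose that $a=0$. By (L2), for every $\ell\ne0$ and every $c$, the polynomial
\[
\alpha_{3,3}(\ell)t^3+\alpha_{3,2}(\ell)t^2+\Theta(\ell,c)\,t,\qquad\Theta(\ell,c)=\alpha_{3,1}(\ell)+6c\,\ell(x_0)+3c^2,
\]
permutes $\F_p$.

Now a polynomial $bt^3+b't^2+\theta t$ is a permutation only if the curve
\[
b(t^2+tt'+t'^2)+b'(t+t')+\theta=0
\]
has no point with $t\ne t'$. If $b=0\ne b'$, it always has one. If $b\ne0$, then for all but one value of $\theta$ it is an ellipse with $p+1$ points, at most two of which lie on the diagonal. Since $\Theta(\ell,c)$ is not constant in $c$, we conclude that $\alpha_{3,3}(\ell)=\alpha_{3,2}(\ell)=0$. Consequently $\Theta(\ell,c)\ne0$ whenever $\ell\ne0$.

Also $\Theta(0,c)\ne0$ for $c\ne0$. So $\Theta$ is a quadratic form in at least three variables without a nontrivial zero. This contradicts the Chevalley--Warning theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm-univ}}

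\subsubsection{The construction}
Let $U$ be the $\F_p$-vector space with basis $h_1,\dots,h_r,w$, and let $X=U\oplus\F_pe$. Let $\sigma$ be the $e$-coordinate on $X$, and extend linear forms on $U$ to $X$ by zero on $e$. Put
\[
R=\big\{(u,y)\in U\times\{0,1\}^k:\ y|_{C_j}\in\mathcal A_j\text{ whenever }u\in h_j+\F_pw\big\}.
\]
Let $F_1=\F_p^R$, with basis $(\varepsilon_\rho)_{\rho\in R}$, and let $F=F_0\oplus F_1$. For $1\le i\le k$ and $\xi\in U^*$, define functionals on $F_1$ by
\[
\bar y_i(\varepsilon_{(u,y)})=y_i,\qquad\bar\xi(\varepsilon_{(u,y)})=\xi(u).
\]
Let $U_i$ be the span of $w$ and of the vectors $h_j-h_{j'}$ with $i\in C_j\cap C_{j'}$. Impose (L1), (L2) and the following.
\begin{enumerate}
\item[(B1)] The test $(e,\varphi,c)$ holds for each nonzero $\varphi\in F_1^*$ and each $c\notin\{\varphi(\varepsilon_\rho):\rho\in R\}$.
\item[(B2)] Each $\bar y_i$ is invariant along every vector of $U_i$.
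\item[(B3)] For each $\xi\in U^*$, the functional $\bar\xi-\sigma\xi$ is invariant along $e$. Here $\sigma\xi\in S_2$.
\end{enumerate}
These conditions form a finite, explicit list of subspaces of $X\times F$. Let $\Omega_\cS$ be the set obtained from them by Lemma~\ref{lem-stack}.

\subsubsection{From an operator solution to a tiling}
Let $(Y_i)$ be an operator solution. Let $Z_i$ be the set of points $\sum_j\alpha_jh_j+\beta w$ such that $\sum_j\alpha_j=1$ and $\alpha_j=0$ whenever $i\notin C_j$. This is a coset of $U_i$. For $u\in U$, put
\[
y_i(u)=\begin{cases}Y_i,&u\in Z_i,\\0,&u\notin Z_i.\end{cases}
\]
If $u$ lies in some $Z_i$, it has a nonzero coordinate $\alpha_j$, and every $i$ with $u\in Z_i$ belongs to $C_j$. So the projections $y_1(u),\dots,y_k(u)$ commute. If $u\in h_j+\F_pw$, then $y_i(u)=Y_i$ for all $i\in C_j$. Hence $\rho(u)=(u,y(u))$ is an $R$-valued observable.

For $x=u+se$, define
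\[
f(x)=\big(\text{evaluation at }x,\ \ s\,\varepsilon_{\rho(u)}\big).
\]
Its first component is scalar and satisfies (L1) and (L2). On a line parallel to $e$, the second component is a function of the single observable $\rho(u)$. It is linear in $s$ with a basis vector as slope, which gives (B1). We have $\bar y_i(f(x))=s\,y_i(u)$, which gives (B2). Finally, $(\bar\xi-\sigma\xi)(f(x))=0$, which gives (B3). Lemma~\ref{lem-stack} now proves (1).

\subsubsection{From a tiling to an operator solution}
By Lemma~\ref{lem-stack}, we may assume that $f=(f_0,f_1)$ passes all the tests.

Let $d\in F_1$ not be a basis vector. Then some functional $\varphi$ satisfies $\varphi(d)\notin\{\varphi(\varepsilon_\rho)\}$. If a coordinate of $d$ is not $0$ or $1$, take that coordinate. If two coordinates equal $1$, take their sum. If $d=0$, take the sum of all coordinates.

By (B1), \eqref{eq:neq} and Lemma~\ref{lem-sidon}, the observables $f_1(u)$ and $f_1(u+e)$ therefore commute, and their difference takes only basis vectors as values. Write
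\[
f_1(u+e)-f_1(u)=\varepsilon_{\rho(u)},\qquad\rho(u)=(\lambda(u),y(u))\qquad(u\in U),
\]
where $\rho(u)$ is an $R$-valued observable. Since $y_i(u)=\bar y_i(f(u+e))-\bar y_i(f(u))$, condition (B2) gives
\begin{equation}\label{eq:period}
y_i(u+v)=y_i(u)\qquad(v\in U_i).
\end{equation}

Next we identify $\lambda(u)$. Let $A,A'$ be the values of $\bar\xi\circ f$ at $u$ and $u+e$, and let $B=(\sigma\xi)[u]$, $B'=(\sigma\xi)[u+e]$. Condition (B3) says $\zeta^{A'}\zeta^{-B'}=\zeta^A\zeta^{-B}$, and hence $\zeta^{-A}\zeta^{A'}=\zeta^{-B}\zeta^{B'}$. Since $A$ commutes with $A'$ and $B$ with $B'$, this reads $\xi(\lambda(u))=B'-B$.

Regard $a$ and $x_0$ in Lemma~\ref{lem-label} as commuting observables. Polarizing \eqref{eq: qu} gives $B'-B=a\,\xi(u)+\xi(x_0)$. Thus
\begin{equation}\label{eq:pos}
\lambda(u)=au+u_0,
\end{equation}
where $u_0$ is the $U$-component of $x_0$.

The observable $y_i(u)$ commutes with $\lambda(u)$. By \eqref{eq:period} it equals $y_i(u+w)$, so it also commutes with $\lambda(u+w)$. By \eqref{eq:pos} it therefore commutes with $a$ and $u_0$. Restrict to a nonzero joint eigenspace of $a$ and $u_0$. This space is invariant under every $\rho(u)$, and on it $a$ is a nonzero scalar.

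Put $u_j=a^{-1}(h_j-u_0)$. Then $\lambda(u_j)=h_j$, so the commuting projections $y_i(u_j)$, $i\in C_j$, have joint spectrum in $\mathcal A_j$. If $i\in C_j\cap C_{j'}$, then $u_j-u_{j'}\in U_i$, and \eqref{eq:period} gives $y_i(u_j)=y_i(u_{j'})$. Hence $Y_i=y_i(u_j)$, for any $j$ with $i\in C_j$, is a well-defined operator solution. This proves (2).

\subsubsection{Subgroup complements}
By Lemma~\ref{lem-stack}(3), a subgroup complement would be the graph of a linear map $f:X\to F$ passing all the tests. Then $a=0$ in \eqref{eq: qu}, contrary to Lemma~\ref{lem-label}. This proves (3). The last assertion of the theorem is the case $\cH=\C$ of (1) and (2). \qed

\subsection{Proof of Corollary \ref{cor-main}}
A linear system over $\Z_2$ is a constraint system, with one set $C_j$ for each equation. It has an operator solution if and only if the associated nonlocal game has a perfect commuting-operator strategy \cite{CLS}. A finite-dimensional operator solution gives a perfect tensor-product strategy \cite{CM}. In these terms, the results of Slofstra \cite{Slo} give the following two facts.
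\begin{enumerate}[(i)]
\item No algorithm decides whether a linear system over $\Z_2$ has an operator solution.
\item Some linear system over $\Z_2$ has an operator solution, but none on a finite-dimensional space.
\end{enumerate}

By Theorems~\ref{thm-main} and \ref{thm-univ}, the set $\Omega_\cS$ is stably spectral if and only if $\cS$ has an operator solution. So (i) gives (1).

For (2), take $\cS$ as in (ii). If $\Omega_\cS\times B$ were spectral with $B$ finite, then $\Omega_\cS$ would have a vector spectrum on $\ell^2(B)$. Proposition~\ref{prop-dual} and Theorem~\ref{thm-univ}(2) would then give a finite-dimensional operator solution.

Every stably spectral set is a weak tile, by Theorem~\ref{thm-main} and Section~\ref{sec-pre}. Being a weak tile is decidable by rational linear programming. By (1) the two classes differ, which is (3).

For (4), take a satisfiable $\cS$. Then $\Omega_\cS$ is a tile without a subgroup complement, and it remains one in every larger elementary $p$-group. On the other hand, if $p$ is odd and $\Z_p^n$ has the PT property, then each of its tiles has a subgroup complement \cite[Theorem 1.8]{FZ}. \qed

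\section{Discussion and questions}\label{sec-con}

Theorem~\ref{thm-main} gives an equivalence between tiling and spectrality in all finite abelian groups, with no assumption on periodic complements. It does not say in which groups the original scalar conjecture holds, and we have not classified the groups with the PT property. It does suggest asking when the wider class of sets collapses to the class of tiles.

\begin{question}
In which finite abelian groups is every stably spectral set a tile? Is $\Z_p^3$ such a group?
\end{question}

A positive answer for $\Z_p^3$ would show that every spectral subset of that group is a tile.

By Corollary~\ref{cor-main}(2), the measure in Theorem~\ref{thm-main} cannot always be taken with finite support. The obstruction there is that no finite-dimensional projection tiling exists.

\begin{question}
If $\Omega$ has a projection tiling on a finite-dimensional space, is $\Omega\times B$ spectral for some finite set $B$?
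\end{question}

In $\R^d$, the commuting extensions of Theorem~\ref{thm-segal} may have continuous spectrum, and Proposition~\ref{prop-flat} does not apply to them.

\begin{question}
Let $\Omega\subset\R^d$ be a bounded open set with a projection tiling. Is there a probability measure $\mu$ on $\R$ such that $1_\Omega\,dx\times\mu$ is spectral?
\end{question}

\end{document}
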